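\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbf{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{Sharp Hardy--Littlewood--Sobolev Inequalities\\ for the Dunkl--Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best constants and all extremal functions in the Hardy--Littlewood--Sobolev inequalities of every order for the Dunkl--Laplacian of the group $\mathbb Z_2^{k+1}$. The results hold on the sphere and in Euclidean space, for all nonnegative multiplicities, and without symmetry assumptions on the functions. They give the exact norm of the fundamental solution as an integral operator. Sharp Sobolev, logarithmic Sobolev, Onofri and hypercontractive inequalities follow. The main inequality becomes Lieb's when the multiplicities vanish, and Bonami's when they tend to infinity.
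\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 33C52; 42B10; 46E35; 26D15

\section{Introduction}

In his work on external ellipsoidal harmonics, Volkmer \cite{Vo} studied the fundamental solution of the Dunkl--Laplacian $\Delta_h=\D_0^2+\dots+\D_k^2$. Here $\x=(x_0,\dots,x_k)$,
\[
\D_j u=\frac{\partial u}{\partial x_j}+\alpha_j\frac{u-u\circ\sigma_j}{x_j},
\qquad h(\x)=|x_0|^{\alpha_0}\cdots|x_k|^{\alpha_k},
\]
and $\sigma_j$ changes the sign of $x_j$. We take $k\ge1$ and $\alpha_j\ge0$, put
\[
\mu:=\alpha_0+\dots+\alpha_k+\frac{k-1}2,\qquad N:=2\mu+1,\qquad
\Pi:=\prod_{j=0}^k\Gamma(\alpha_j+\tfrac12),
\]
and assume that $\mu>0$. Let $\nu$ be the product probability measure on $[-1,1]^{k+1}$ whose $j$th factor is proportional to $(1+\tau_j)(1-\tau_j^2)^{\alpha_j-1}d\tau_j$ if $\alpha_j>0$, and is the point mass at $1$ if $\alpha_j=0$. With $\langle\x,\z\rangle_{\bt}:=\sum_j\tau_jx_jz_j$, the fundamental solution is
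\begin{equation}\label{1:Phi}
\Phi(\x,\z)=\frac{\Gamma(\mu)}{4\Pi}\int\Psi^{-\mu}\,d\nu(\bt),\qquad
\Psi:=\|\x\|^2-2\langle\x,\z\rangle_{\bt}+\|\z\|^2 .
\end{equation}
Volkmer expanded $\Phi$ in $h$-harmonics and used it to represent the external ones. On the unit sphere $\s^k$ his expansion exhibits the spectrum of $\Phi$ on $L^2$.

The present paper finds the exact size of $\Phi$, and of the Riesz kernels of all other orders, between the conformally invariant Lebesgue spaces. Let $\omega$ be the probability measure on $\s^k$ proportional to $h^2d\s$, and let $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $\omega$. We write $u_m$ for the component of $u$ in the space $\HH_m$ of spherical $h$-harmonics of degree $m$. Functions are real-valued. Our main result is equivalent to
\begin{equation}\label{1:main}
\|u\|_q^2\le\sum_{m=0}^\infty\frac{(N-a)_m}{(a)_m}\,\|u_m\|_2^2,
\qquad 2<q<\infty,\quad a=\frac Nq ,
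\end{equation}
where $(a)_m$ is the Pochhammer symbol. We also find all cases of equality.

When every $\alpha_j$ is zero, this is Lieb's theorem \cite{Li} in the form given by Beckner \cite{Be2}. For Dunkl operators, inequalities of this type with unspecified constants were proved by Thangavelu and Xu \cite{TX} and by Hassani, Mustapha and Sifi \cite{HMS}, and on the sphere by Dai and Feng \cite{DF}. Gorbachev, Ivanov and Tikhonov \cite{GIT} found sharp constants for weighted versions in which the two Lebesgue exponents coincide. Cabr\'e and Ros-Oton \cite{CR} obtained the sharp Sobolev inequality with monomial weights, which covers first derivatives of functions that are even in every variable. Velicu \cite{Ve} gave estimates for the best constant in the Sobolev inequality for the Dunkl gradient. As far as we know, its value has not been determined before.

The obstacle is that the weight destroys the rotations and translations on which the classical proofs depend. Nevertheless, the two sides of \eqref{1:main} agree to second order at $u=1+\epsilon x_j$, so there is no room for a lossy argument. We use the second variation as Frank and Lieb \cite{FL} do. Their argument needs a maximizer with center of mass at the origin. Hang and Yang \cite{HY} obtain this from an identity of Kazdan--Warner type \cite{KW} at subcritical exponents. For Dunkl operators that identity acquires an extra term, because the chain rule fails. Our new observation is that this term is the error of the trapezoidal rule for a convex function, and that polarization \cite{BT} gives it the right sign. The extra term then forces the maximizer to be even.

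Sections \ref{R} and \ref{H} collect properties of Riesz kernels and $h$-harmonics. Section \ref{M} treats maximizers, and Section \ref{L} contains the main theorem. In Section \ref{F} we pass to Euclidean space and to the kernel \eqref{1:Phi}. Section \ref{P} gives examples. As in \cite{Vo}, the reflection group is $\mathbb Z_2^{k+1}$ throughout; we do not settle the problem for other groups.

\section{Riesz kernels on the sphere}\label{R}

Let $\omega_\mu$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{\mu-1/2}dt$. For a function $\phi$ on $[-1,1]$ and $\x,\y\in\s^k$ put
\[
K_\phi(\x,\y):=\int\phi(\langle\x,\y\rangle_{\bt})\,d\nu(\bt).
\]
The Funk--Hecke formula for $h$-harmonics \cite{Xu} states that, for continuous $\phi$ and $Y\in\HH_m$,
\begin{equation}\label{R:FH}
\int K_\phi(\x,\y)Y(\y)\,d\omega(\y)=Y(\x)\int_{-1}^1\phi(t)\frac{C_m^\mu(t)}{C_m^\mu(1)}\,d\omega_\mu(t).
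\end{equation}
The case $m=0$ says that, for each $\x$, the map $(\bt,\y)\mapsto\langle\x,\y\rangle_{\bt}$ carries $\nu\otimes\omega$ to $\omega_\mu$. Hence \eqref{R:FH} extends to $\phi\in L^1(\omega_\mu)$.

We fix $0<a<N/2$ and take
\begin{equation}\label{R:kappa}
\phi(t)=\kappa_a(2-2t)^{-a},\qquad
\kappa_a:=4^a\,\frac{\Gamma(N/2)\,\Gamma(N-a)}{\Gamma(N/2-a)\,\Gamma(N)},
\end{equation}
so that $\int\phi\,d\omega_\mu=1$. We write $K$ for $K_\phi$ and $I$ for the integral operator with kernel $K$. The kernel is symmetric, has a positive lower bound, and satisfies $K(\sigma_j\x,\sigma_j\y)=K(\x,\y)$. Rodrigues' formula and $m$ integrations by parts in \eqref{R:FH} give
\begin{equation}\label{R:gamma}
IY=\gamma_mY\quad(Y\in\HH_m),\qquad \gamma_m:=\frac{(a)_m}{(N-a)_m}.
\end{equation}
The sequence $\gamma_m$ decreases and is $O(m^{2a-N})$. We set
\[
p_*:=\frac N{N-a},\qquad q_*:=\frac Na .
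\]

\begin{lemma}\label{R:l1}
Let $1\le r\le s\le\infty$. If $\frac1r-\frac1s<1-\frac{2a}N$, then $I\colon L^r\to L^s$ is compact. If $\frac1r-\frac1s=1-\frac{2a}N$, $r>1$ and $s<\infty$, then $I\colon L^r\to L^s$ is bounded.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\|K_\psi(\x,\cdot)\|_t\le\|\psi\|_{L^t(\omega_\mu)}$ for every $\psi$ and every $t\ge1$. By Young's inequality for symmetric kernels, the operator with kernel $K_\psi$ therefore has norm at most $\|\psi\|_{L^t(\omega_\mu)}$ from $L^r$ to $L^s$, where $\frac1t=1-\frac1r+\frac1s$. In the first case $t<N/(2a)$, so $\phi$ is a limit of polynomials in $L^t(\omega_\mu)$. Polynomials give operators of finite rank, and compactness follows.

For a measurable set $E\subset\s^k$ we have
\[
\int_EK(\x,\y)\,d\omega(\y)\le\sup_{\omega_\mu(E')\le\omega(E)}\int_{E'}\phi\,d\omega_\mu\le C\,\omega(E)^{1-2a/N}.
\]
Thus $K(\x,\cdot)$ is bounded in weak $L^{N/(2a)}$, uniformly in $\x$. The second statement now follows from the weak form of Young's inequality \cite[Theorem 6.36]{Fo}.
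\end{proof}

\begin{lemma}\label{R:l2}
If $x_jy_j>0$ and $|x_i|\ne|y_i|$ for some $i$, then
\[ K(\x,\y)>K(\x,\sigma_j\y). \]
\end{lemma}

\begin{proof}
Both sides are finite because $\sum_i|x_iy_i|<1$. Fix $\tau_i$ for $i\ne j$ and put $s=\sum_{i\ne j}\tau_ix_iy_i$. Since $\phi$ increases, the odd function
\[ d(\tau_j)=\phi(s+\tau_jx_jy_j)-\phi(s-\tau_jx_jy_j) \]
has the sign of $\tau_j$. This settles the case $\alpha_j=0$. If $\alpha_j>0$, then
\[
\int_{-1}^1d(\tau_j)(1+\tau_j)(1-\tau_j^2)^{\alpha_j-1}d\tau_j
=\int_{-1}^1d(\tau_j)\,\tau_j(1-\tau_j^2)^{\alpha_j-1}d\tau_j>0 .\qedhere
\]
\end{proof}

\section{Integral formulas for spherical $h$-harmonics}\label{H}

We use the following facts from \cite[Section 5.1]{DX}. The space $L^2(\omega)$ is the orthogonal sum of the $\HH_m$. If $Y\in\HH_m$, then on the sphere
\begin{equation}\label{H:AB}
x_jY=A_jY+B_jY,\qquad A_jY\in\HH_{m+1},\qquad B_jY=\frac{\D_jY}{2(m+\mu)}\in\HH_{m-1}.
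\end{equation}
The spherical part of $-\Delta_h$ has the eigenvalue $m(m+2\mu)$ on $\HH_m$. We put
\[ \E(v):=\sum_{m=0}^\infty m(m+2\mu)\|v_m\|_2^2 . \]
Let $\nabla$ be the ordinary gradient of the sphere, with components $\nabla_j$. For smooth $v$, integration by parts gives
\begin{equation}\label{H:E}
\E(v)=\int\Bigl(\|\nabla v\|^2+\sum_{j=0}^k\frac{\alpha_j}2\,\frac{(v-v\circ\sigma_j)^2}{x_j^2}\Bigr)d\omega .
\end{equation}

The tangential Dunkl operator is
\[ T_jv:=\nabla_jv+\alpha_j\frac{v-v\circ\sigma_j}{x_j}. \]
By \eqref{H:E}, $\|T_jv\|_2^2\le C\E(v)$. For $Y\in\HH_m$ we have $T_jY=\D_jY-mx_jY$ on the sphere. Hence, for every real $c$,
\begin{equation}\label{H:T}
(T_j-cx_j)Y=-(m+c)A_jY+(m+N-1-c)B_jY .
\end{equation}

\begin{lemma}\label{H:l1}
For every polynomial $v$ we have $\langle v,(T_j-ax_j)Iv\rangle=0$.
\end{lemma}

\begin{proof}
By \eqref{H:T}, the inner product equals
\[
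\sum_m\bigl((m+N-a)\gamma_{m+1}-(m+a)\gamma_m\bigr)\langle x_jv_m,v_{m+1}\rangle .
\]
Every coefficient vanishes by \eqref{R:gamma}.
\end{proof}

\begin{lemma}\label{H:l2}
For every $f\in L^2$,
\[ \sum_{j=0}^k\langle x_jf,I(x_jf)\rangle\ge\sum_{m=0}^\infty\gamma_{m+1}\|f_m\|_2^2 . \]
\end{lemma}

\begin{proof}
The component of degree $m$ of $x_jf$ is $A_jf_{m-1}+B_jf_{m+1}$. For $Y\in\HH_n$, the polynomial
\[ \sum_jx_j\D_jY=nY+\sum_j\alpha_j(Y-Y\circ\sigma_j) \]
again belongs to $\HH_n$. Therefore
\[
\sum_j\langle A_jf_{m-1},B_jf_{m+1}\rangle=\Bigl\langle f_{m-1},\sum_jx_jB_jf_{m+1}\Bigr\rangle=0 .
\]
So the left-hand side of the asserted inequality equals
\[
\sum_m\sum_j\bigl(\gamma_{m+1}\|A_jf_m\|_2^2+\gamma_{m-1}\|B_jf_m\|_2^2\bigr),
\]
where the last term is absent for $m=0$. We now use $\gamma_{m-1}>\gamma_{m+1}$ and $\sum_j\|x_jf_m\|_2^2=\|f_m\|_2^2$.
\end{proof}

The next formula replaces the chain rule. For a smooth function $F$ on $\R$ with compact support, let
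\[
g_F(s,t):=\frac{F'(s)+F'(t)}2-\int_0^1F'\bigl(t+\theta(s-t)\bigr)\,d\theta .
\]
This is the error of the trapezoidal rule for $F'$. It is a Lipschitz function of $(s,t)$, and it is positive if $s\ne t$ and $F'$ is strictly convex between $s$ and $t$.

\begin{lemma}\label{H:l3}
For every smooth function $v$ on $\s^k$,
\[
\int F'(v)\,T_jv\,d\omega=N\int x_jF(v)\,d\omega
+\alpha_j\int\frac{v-v\circ\sigma_j}{x_j}\,g_F(v,v\circ\sigma_j)\,d\omega .
\]
\end{lemma}

\begin{proof}
By \eqref{H:T} with $c=N$, the function $(T_j-Nx_j)Y$ has no component of degree zero for any $Y\in\HH_m$. So $\int T_jw\,d\omega=N\int x_jw\,d\omega$ for polynomials $w$. Approximation in $C^1$ extends this to smooth $w$, and we take $w=F(v)$. With $\bar v=v\circ\sigma_j$,
\[
F'(v)T_jv-T_jF(v)=\alpha_j\,\frac{F'(v)(v-\bar v)-F(v)+F(\bar v)}{x_j}.
\]
Composing the right-hand side with $\sigma_j$ replaces $F'(v)$ by $F'(\bar v)$ and makes no other change. The average of the two expressions is $\alpha_j(v-\bar v)g_F(v,\bar v)/x_j$. Since $\omega$ is invariant under $\sigma_j$, the lemma follows.
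\end{proof}

\section{Maximizers}\label{M}

In this section $p_*\le p<2$, and the conjugate exponent $q$ is assumed to satisfy $q>N/(2a)$. This includes $p_*$ and all slightly larger $p$. Note that $2<q\le q_*$. By Lemma \ref{R:l1},
\[ \Lambda_p:=\sup\{\langle f,If\rangle:\|f\|_p=1\} \]
is finite, and the supremum is attained if $p>p_*$.

Let $f$ be a maximizer. Since $K>0$, it has constant sign, and we take $f\ge0$. The Euler--Lagrange equation for $u:=f^{p-1}$ is
\begin{equation}\label{M:EL}
\Lambda_pu=If,\qquad f=u^{q-1}.
\end{equation}

\begin{lemma}\label{M:l1}
The function $u$ lies between two positive constants, and $\E(u)<\infty$.
\end{lemma}

\begin{proof}
The lower bound follows from that of $K$. For the upper bound we use the standard lifting argument; compare \cite{CLO}. Since $u\in L^q$ and $q\le q_*$, we have $u^{q-2}\in L^{N/(N-2a)}$. Let $V=u^{q-2}1_{\{u>L\}}$. Then
\[ u=\Lambda_p^{-1}I(Vu)+\Lambda_p^{-1}I\bigl(u^{q-1}1_{\{u\le L\}}\bigr), \]
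and the last term is bounded. Fix $s\in(q,\infty)$. By H\"older's inequality and Lemma \ref{R:l1}, the map $w\mapsto\Lambda_p^{-1}I(Vw)$ has norm less than $1$ on both $L^q$ and $L^s$ when $L$ is large. The Neumann series shows that $u\in L^s$. Thus $f$ belongs to every $L^r$ with $r<\infty$, and Lemma \ref{R:l1} shows that $u$ is bounded.

We choose a smooth $F$ with compact support such that
\begin{equation}\label{M:F}
F(t)=t^q/q\quad\text{on a neighborhood of }[\inf u,\sup u].
\end{equation}
Then $f=F'(u)$. Let $S_nw=\sum_{m\le n}w_m$ and $e_n(w)=\|w-S_nw\|_2$. Clearly $e_n(w)\le\E(w)^{1/2}/n$.

Suppose that $e_n(u)=O(n^{-\theta})$ for some $\theta\in[0,1)$, as is true for $\theta=0$. Summing over dyadic blocks gives $\E(S_nu)^{1/2}=O(n^{1-\theta})$. By \eqref{H:E}, the same bound holds for $F'(S_nu)$. Therefore
\[
e_n(f)\le\|F'(u)-F'(S_nu)\|_2+e_n\bigl(F'(S_nu)\bigr)=O(n^{-\theta}).
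\]
Now \eqref{M:EL} and \eqref{R:gamma} give $e_n(u)=O(n^{-\theta-(N-2a)})$. After finitely many steps we reach an exponent larger than $1$. Hence $\E(u)<\infty$.
\end{proof}

\begin{theorem}\label{M:t1}
If $p>p_*$ or $\alpha_j>0$, then every maximizer is even in $x_j$.
\end{theorem}

\begin{proof}
We first show that $x_j(f-f\circ\sigma_j)$ does not change sign. Write $f=f^++f^-$, where $f^+$ is even and $f^-$ is odd in $x_j$, and put
\[ \tilde f=f^++(\operatorname{sign}x_j)|f^-| . \]
On each pair of points $\x$, $\sigma_j\x$, the function $\tilde f$ takes the same two values as $f$. Hence $\|\tilde f\|_p=1$. Moreover $\langle f,If\rangle=\langle f^+,If^+\rangle+\langle f^-,If^-\rangle$, and
\[
\langle f^-,If^-\rangle=2\iint_{x_j,\,y_j>0}\bigl(K(\x,\y)-K(\x,\sigma_j\y)\bigr)f^-(\x)f^-(\y)\,d\omega(\x)\,d\omega(\y).
\]
If $f^-$ took both signs on sets of positive measure in $\{x_j>0\}$, Lemma \ref{R:l2} would give $\langle\tilde f,I\tilde f\rangle>\Lambda_p$. This is impossible. After replacing $f$ by $f\circ\sigma_j$ if necessary, we have
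\begin{equation}\label{M:sign}
x_j(u-\bar u)\ge0\quad\text{a.e.},\qquad \bar u:=u\circ\sigma_j .
\end{equation}

Next let $v_n=S_nu$, and let $F$ be as in \eqref{M:F}. Since $IS_nf=\Lambda_pv_n$, Lemma \ref{H:l1} gives
\[ \langle S_nf,(T_j-ax_j)v_n\rangle=0 . \]
By Lemma \ref{M:l1}, the sequence $T_jv_n$ is bounded in $L^2$. Both $S_nf$ and $F'(v_n)$ converge to $f$ in $L^2$. Therefore
\[ \langle F'(v_n),(T_j-ax_j)v_n\rangle\to0 . \]
We evaluate this inner product by Lemma \ref{H:l3}. If $\alpha_j>0$, then $\E(v_n-v_l)\to0$ and \eqref{H:E} show that $(v_n-v_n\circ\sigma_j)/x_j$ converges in $L^2$ to $(u-\bar u)/x_j$. Since $g_F$ is Lipschitz, we may pass to the limit. We obtain
\begin{equation}\label{M:KW}
\frac12\Bigl(\frac Nq-a\Bigr)\int x_j(u^q-\bar u^q)\,d\omega
+\alpha_j\int\frac{u-\bar u}{x_j}\,g_F(u,\bar u)\,d\omega=0,
\end{equation}
where the second term is absent if $\alpha_j=0$.

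Because $q>2$, the function $t^{q-1}$ is strictly convex, so $g_F(u,\bar u)>0$ wherever $u\ne\bar u$. By \eqref{M:sign}, both integrands in \eqref{M:KW} are nonnegative, and they vanish only where $u=\bar u$. Both coefficients are nonnegative, and by hypothesis at least one is positive. Hence $u=\bar u$.
\end{proof}

We now take the second variation. Put
\[ \delta:=\frac{1+a}{1+N-a}-\frac a{N-a}>0 . \]

\begin{lemma}\label{M:l2}
If a maximizer $f\ge0$ satisfies $\int x_jf^p\,d\omega=0$ for all $j$, then
\[ \delta\sum_{m=1}^\infty\gamma_m\|f_m\|_2^2\le(p-p_*)\Lambda_p . \]
\end{lemma}

\begin{proof}
Let $f_t=(1+tx_j)f$. By the hypothesis and \eqref{M:EL},
\begin{align*}
\|f_t\|_p^2&=1+(p-1)t^2\int x_j^2f^p\,d\omega+O(t^3),\\
\langle f_t,If_t\rangle&=\Lambda_p+t^2\langle x_jf,I(x_jf)\rangle .
\end{align*}
We compare the coefficients of $t^2$ in $\langle f_t,If_t\rangle\le\Lambda_p\|f_t\|_p^2$ and sum over $j$. Lemma \ref{H:l2}, which applies because $f$ is bounded, yields
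\[
\sum_m\frac{m+a}{m+N-a}\,\gamma_m\|f_m\|_2^2\le(p-1)\Lambda_p .
\]
The fraction increases with $m$. It equals $p_*-1$ at $m=0$ and $p_*-1+\delta$ at $m=1$. Since $\sum_m\gamma_m\|f_m\|_2^2=\Lambda_p$, the lemma follows.
\end{proof}

\section{Lieb's inequality for $h$-harmonics}\label{L}

Let $B$ be the set of $\bxi\in\R^{k+1}$ such that $\|\bxi\|<1$ and $\xi_j=0$ whenever $\alpha_j>0$. If all $\alpha_j$ are positive, then $B=\{\mathbf 0\}$.

\begin{theorem}\label{L:t1}
Let $0<a<N/2$. For every $f\in L^{p_*}(\omega)$,
\begin{equation}\label{L:HLS}
\iint K(\x,\y)f(\x)f(\y)\,d\omega(\x)\,d\omega(\y)\le\|f\|_{p_*}^2 .
\end{equation}
Equality holds if and only if $f(\x)=c\,(1-\bxi\cdot\x)^{-(N-a)}$ with $c\in\R$ and $\bxi\in B$.
\end{theorem}

\begin{proof}
Let $p$ be slightly larger than $p_*$, and let $f\ge0$ be a maximizer for $\Lambda_p$. By Theorem \ref{M:t1} it is even in every variable, so Lemma \ref{M:l2} applies. Since $\|f_0\|_2=\int f\,d\omega\le1$, we find
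\[ \Lambda_p\le1+\delta^{-1}(p-p_*)\Lambda_p . \]
Hence $\limsup\Lambda_p\le1$ as $p\downarrow p_*$. This proves \eqref{L:HLS} for bounded functions, and then by density for all $f\in L^{p_*}$. Constants give equality, so $\Lambda_{p_*}=1$.

To find all cases of equality we use the conformal maps that are compatible with the weight. Let $\bxi=r\e\in B$ with $\|\e\|=1$, and write $\x=t\e+\x'$ with $\x'\perp\e$. Put
\[
M_{\bxi}\x=\frac{(t-r)\e+\sqrt{1-r^2}\,\x'}{1-rt},\qquad
\beta_{\bxi}(\x)=\frac{\sqrt{1-r^2}}{1-rt},
\]
and let $M_{\mathbf 0}$ be the identity. The map $M_{\bxi}$ is a conformal map of $\s^k$ with factor $\beta_{\bxi}$ and inverse $M_{-\bxi}$. It multiplies each $x_j$ with $\alpha_j>0$ by $\beta_{\bxi}$. Since $\tau_j=1$ for the other indices, we get
\[
d\omega(M_{\bxi}\x)=\beta_{\bxi}^N\,d\omega(\x),\qquad
1-\langle M_{\bxi}\x,M_{\bxi}\y\rangle_{\bt}
=\beta_{\bxi}(\x)\beta_{\bxi}(\y)\bigl(1-\langle\x,\y\rangle_{\bt}\bigr).
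\]
Thus $U_{\bxi}f:=\beta_{\bxi}^{N-a}\,f\circ M_{\bxi}$ preserves both sides of \eqref{L:HLS}, and the functions listed in the theorem give equality.

Conversely, let $f\ge0$ be a maximizer for $p_*$. We center it as Hersch does \cite{He}. If $B\ne\{\mathbf 0\}$, let $b(\bxi)$ be the orthogonal projection of $\int M_{\bxi}\x\,f(\x)^{p_*}d\omega(\x)$ onto the span of $B$. By dominated convergence, $b$ extends continuously to $\overline B$, with $b(\bxi)=-\bxi$ on the boundary. By Brouwer's theorem, $b$ has a zero $\bxi\in B$. If $B=\{\mathbf 0\}$, take $\bxi=\mathbf 0$.

The maximizer $w=U_{-\bxi}f$ now satisfies $\int x_jw^{p_*}d\omega=0$ whenever $\alpha_j=0$. The same holds when $\alpha_j>0$, by Theorem \ref{M:t1}. Lemma \ref{M:l2} with $p=p_*$ shows that $w$ is constant. Hence $f=U_{\bxi}w$ has the stated form.
\end{proof}

\begin{corollary}\label{L:c1}
Inequality \eqref{1:main} holds for every $u\in L^2(\omega)$. Equality with finite sides holds if and only if $u(\x)=c\,(1-\bxi\cdot\x)^{-a}$ with $c\in\R$ and $\bxi\in B$. For given $a$, the exponent $q=N/a$ cannot be increased.
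\end{corollary}

\begin{proof}
Suppose that the right-hand side of \eqref{1:main} is finite. For bounded $f$, the Cauchy--Schwarz inequality gives
\[ \langle u,f\rangle^2\le\langle f,If\rangle\sum_m\gamma_m^{-1}\|u_m\|_2^2 . \]
Together with \eqref{L:HLS} this proves \eqref{1:main}. The displayed inequality then extends to $f\in L^{p_*}$. So equality in \eqref{1:main} forces $|u|^{q-2}u$ to be extremal in \eqref{L:HLS}. Conversely, if $f$ is extremal, then $u=If$ gives equality, and \eqref{M:EL} identifies $u$.

Finally, put $u=1+\epsilon x_0$ and let the exponent on the left be any $\tilde q>2$. The coefficients of $\epsilon^2\|x_0\|_2^2$ on the two sides are $\tilde q-1$ and $N/a-1$. Hence $\tilde q\le N/a$ is necessary.
\end{proof}

The limits $q\to2$ and $q\to\infty$ extend inequalities of Beckner \cite{Be1,Be2} to $h$-harmonics. We write
\[ \operatorname{Ent}_\omega(u^2)=\int u^2\log\frac{u^2}{\|u\|_2^2}\,d\omega . \]

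\begin{corollary}\label{L:c2}
For every polynomial $u$,
\begin{gather}
\operatorname{Ent}_\omega(u^2)\le\sum_{m=1}^\infty\Bigl(\sum_{l=0}^{m-1}\frac{2N}{N+2l}\Bigr)\|u_m\|_2^2\le2\sum_{m=1}^\infty m\|u_m\|_2^2,\label{L:LS}\\
\log\int e^u\,d\omega\le\int u\,d\omega+\frac1{2N}\sum_{m=1}^\infty\frac{(N)_m}{(m-1)!}\,\|u_m\|_2^2 .\label{L:On}
\end{gather}
If $1<p<q<\infty$ and $0<r<1$, then the Poisson operator $u\mapsto\sum_mr^mu_m$ is a contraction from $L^p(\omega)$ to $L^q(\omega)$ if and only if $r^2\le(p-1)/(q-1)$.
\end{corollary}

\begin{proof}
Both sides of \eqref{1:main} tend to $\|u\|_2^2$ as $q\downarrow2$. Their derivatives at $q=2$ give \eqref{L:LS}. For \eqref{L:On} we may assume that $\int u\,d\omega=0$. We apply \eqref{1:main} to $1+u/q$ and compare the terms of order $1/q$ as $q\to\infty$.

By \eqref{R:FH}, the Poisson operator has the positive kernel $K_\psi$ with $\psi(t)=(1-r^2)(1-2rt+r^2)^{-\mu-1}$. With $r=e^{-t}$ these operators form a symmetric Markov semigroup whose Dirichlet form is $\sum_mm\|u_m\|_2^2$. For such a semigroup, Gross's theorem \cite{Gr} turns the bound $\operatorname{Ent}_\omega(u^2)\le2\sum_mm\|u_m\|_2^2$ into contractivity for $e^{-2t}\le(p-1)/(q-1)$. The function $1+\epsilon x_0$ shows that this condition is necessary.
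\end{proof}

\section{The fundamental solution}\label{F}

We turn to $\R^{k+1}$ with the measure $h^2d\x$, whose homogeneous dimension is $M:=2\mu+2$. Norms in this measure are denoted by $\|\cdot\|_{p,h}$. The heat kernel of $\Delta_h$ is \cite{Ro}
\[ \Pi^{-1}(4t)^{-M/2}\int e^{-\Psi/(4t)}\,d\nu(\bt). \]
We multiply by $t^{s/2-1}/\Gamma(s/2)$ and integrate over $t>0$. This shows that, for $0<s<M$, the operator $(-\Delta_h)^{-s/2}$ has the kernel
\[
\Phi_s(\x,\z)=\frac{\Gamma(\frac{M-s}2)}{2^s\,\Pi\,\Gamma(\frac s2)}\int\Psi^{-(M-s)/2}\,d\nu(\bt).
\]
In particular, $\Phi_2$ is the fundamental solution \eqref{1:Phi}.

\begin{theorem}\label{F:t1}
Let $0<s<M$ and $p=2M/(M+s)$. Then
\begin{equation}\label{F:HLS}
\iint\Phi_s(\x,\z)f(\x)f(\z)\,h^2(\x)h^2(\z)\,d\x\,d\z\le C_s\|f\|_{p,h}^2,
\end{equation}
where
\[
C_s=\frac{\Gamma(\frac{M-s}2)}{2^s\,\Gamma(\frac{M+s}2)}\left(\frac{\Gamma(M)}{\Pi\,\Gamma(M/2)}\right)^{s/M}.
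\]
Equality holds if and only if
\[ f(\x)=c\,\bigl(\epsilon^2+\|\x-\x^*\|^2\bigr)^{-(M+s)/2}, \]
where $c\in\R$, $\epsilon>0$, and $x_j^*=0$ whenever $\alpha_j>0$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{L:t1} on $\s^{k+1}$ with the multiplicities $\alpha_0,\dots,\alpha_k,0$. For this sphere the number $N$ equals $M$, and we take $a=(M-s)/2$. Let
\[
S\x=\frac{(2\x,\,1-\|\x\|^2)}{1+\|\x\|^2},\qquad J(\x)=\frac2{1+\|\x\|^2}.
\]
Direct calculation gives
\[
2-2\langle S\x,S\z\rangle_{\bt}=J(\x)J(\z)\Psi,\qquad
d\omega(S\x)=\Sigma^{-1}J^Mh^2\,d\x,
\]
where $\Sigma=\int J^Mh^2d\x=2^M\Pi\,\Gamma(M/2)/\Gamma(M)$. For $f=J^{M-a}\,G\circ S$ we have $\|f\|_{p,h}^p=\Sigma\|G\|_p^p$. The left-hand side of \eqref{F:HLS} equals
\[ \frac{\Gamma(a)}{2^s\,\Pi\,\Gamma(s/2)}\,\frac{\Sigma^2}{\kappa_a}\,\langle G,IG\rangle . \]
Now \eqref{L:HLS} and \eqref{R:kappa} give \eqref{F:HLS} with the stated constant. The extremal functions of Theorem \ref{L:t1} correspond to those listed above.
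\end{proof}

Theorem \ref{F:t1} says that $(-\Delta_h)^{-s/4}$ has norm $C_s^{1/2}$ from $L^p$ to $L^2$. Its adjoint has the same norm, which gives the Sobolev inequality.

\begin{corollary}\label{F:c1}
For $0<s<M$ and every Schwartz function $u$,
\[ \|u\|_{2M/(M-s),h}^2\le C_s\,\|(-\Delta_h)^{s/4}u\|_{2,h}^2, \]
and the constant $C_s$ is best possible. In particular,
\[
M(M-2)\left(\frac{\Pi\,\Gamma(M/2)}{\Gamma(M)}\right)^{2/M}\|u\|_{2M/(M-2),h}^2
\le\sum_{j=0}^k\|\D_ju\|_{2,h}^2 .
\]
\end{corollary}

The restriction of $\Phi$ to the unit sphere is a multiple of $K$ with $a=\mu$, and then $\gamma_m=\mu/(\mu+m)$. This leads to a sharp trace inequality for external $h$-harmonics. Let $u$ be a polynomial on $\s^k$, and let $U(\x)=\sum_m\|\x\|^{-2\mu-2m}u_m(\x)$ be its decaying $h$-harmonic extension to $\|\x\|>1$. The radial derivative of $U$ on the sphere is $-\sum_m(2\mu+m)u_m$. So \eqref{1:main} becomes
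\[
\mu\bigl(\|u\|_{2+1/\mu}^2+\|u\|_2^2\bigr)\le-\int_{\s^k}u\,\frac{\partial U}{\partial r}\,d\omega .
\]

\section{Examples}\label{P}

We first let $k=1$, $\alpha=\alpha_1-\frac12$, $\beta=\alpha_0-\frac12$ and $t=x_0^2-x_1^2$. The spherical $h$-harmonics that are even in $x_1$ are
\[ Y_{2n}=P_n^{(\alpha,\beta)}(t),\qquad Y_{2n+1}=x_0P_n^{(\alpha,\beta+1)}(t). \]
With $N=2\alpha+2\beta+3$ and $a=N/q$, Corollary \ref{L:c1} gives
\[ \Bigl\|\sum_mc_mY_m\Bigr\|_q^2\le\sum_m\frac{(N-a)_m}{(a)_m}\,c_m^2\|Y_m\|_2^2 . \]
This is a sharp inequality that couples two families of Jacobi polynomials.

Next let $k$ be arbitrary and let $\alpha_0=\dots=\alpha_k\to\infty$. The distribution of $\sqrt{k+1}\,\x$ under $\omega$ tends to the uniform distribution on $\{-1,1\}^{k+1}$. For $E\subset\{0,\dots,k\}$, the monomial $\x^E=\prod_{j\in E}x_j$ is $h$-harmonic of degree $|E|$. For fixed $q$ we have $(N-a)_m/(a)_m\to(q-1)^m$. Thus \eqref{1:main} tends to Bonami's inequality \cite{Bo} on the discrete cube,
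\[ \Bigl\|\sum_Ec_E\x^E\Bigr\|_q^2\le\sum_E(q-1)^{|E|}c_E^2 . \]

A third limit gives a Gaussian inequality. Since $m\le m(m+2\mu)/N$ for $m\ge1$, it follows from \eqref{L:LS} and Fatou's lemma that $\operatorname{Ent}_\omega(v^2)\le\frac2N\E(v)$ for smooth $v$. We use this on $\s^{k+1}$, with an additional multiplicity $\alpha_{k+1}$, for
\[ v(\x,x_{k+1})=u(\sqrt N\,\x),\qquad u\in C_c^\infty(\R^{k+1}). \]
The density of $\y=\sqrt N\,\x$ is proportional to $h^2(\y)(1-\|\y\|^2/N)_+^{\alpha_{k+1}-1/2}$. As $\alpha_{k+1}\to\infty$, its law tends to the probability measure $\rho$ proportional to $h^2(\y)e^{-\|\y\|^2/2}d\y$. From \eqref{H:E} we obtain
\[
\operatorname{Ent}_\rho(u^2)\le2\int\Bigl(\sum_j\Bigl(\frac{\partial u}{\partial y_j}\Bigr)^2+\sum_j\frac{\alpha_j}2\,\frac{(u-u\circ\sigma_j)^2}{y_j^2}\Bigr)d\rho .
\]
The constant $2$ is the same as in the classical case \cite{Gr}. Functions approximating $1+\epsilon y_0$ show that it cannot be lowered.

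Inequality \eqref{1:main} makes sense for every finite reflection group, and we expect it to remain true. The step for which we know no substitute is Lemma \ref{R:l2}, which fixes the sign of the trapezoidal term in \eqref{M:KW}. It would be interesting to control this sign when the reflections do not commute.

\end{document}
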